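# Gaussification of arbitrary initial states in fermionic lattice systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing proofs that free fermions become locally Gaussian require the initial correlations to decay at a prescribed rate. We show that delocalization of the dynamics suffices by itself. Every initial state becomes locally indistinguishable from a mixture of Gaussian states, on average over position, outside a set of times whose total length is bounded independently of the state and the system size. If correlations between quadratic observables vanish at large distances, however slowly, the mixture reduces to the Gaussian state with the same second moments. Consequently, every translation-invariant pure state relaxes to its generalized Gibbs ensemble under nearest-neighbor hopping, and likewise in the continuum. For rapidly clustering states we also determine the optimal rate of Gaussification.

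---

After a quench to a quadratic Hamiltonian, local observables are expected to approach the values of a generalized Gibbs ensemble (GGE) [1]. This ensemble is Gaussian, while the initial state usually is not. A derivation of the GGE must therefore explain how the dynamics restores Wick's theorem.

The known explanations are central limit theorems, whose input is the approximate independence of distant regions. For the continuum Fermi gas, Lanford and Robinson assumed translation invariance and square-integrable truncated correlations [2]. Haag, Kadison and Kastler treated a class of primary states with correlations decaying like $(\log r)^{-1-a}$ [3]. Bosonic lattices were treated in Ref. [4].

For fermions on a $d$-dimensional lattice, Gluza, Krumnow, Friesdorf, Gogolin and Eisert [5] assumed exponential clustering, finite-range couplings, and a propagator bounded by $t^{-\alpha}$ with $\alpha>d/4$. They obtained Gaussification with error $t^{-4\alpha+d+\nu}$ for any small $\nu>0$. Ref. [6] verified the transport assumption for generic chains and proved equilibration of the second moments. Murthy and Srednicki [7] argued semi-quantitatively that connected correlations decaying faster than $r^{-d-\epsilon}$ should suffice, with an error given by the inverse of the volume over which a particle has spread.

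Results outside this framework restrict the state in other ways. They concern long-time averages for states with sharp conserved densities [8] or for occupation-number configurations [9], or they assume permutation invariance [10].

In this work we remove the hypothesis on the initial state. The anticommutation relations limit how much non-Gaussianity a state can display in many mutually delocalized bases, and the dynamics supplies such bases. What can survive is classical uncertainty about the second moments. Clustering is needed only to exclude this uncertainty, and for that no rate is required.

***Setting.*** Consider the periodic lattice $\{0,\dots,L-1\}^d$ with the maximum metric, $V=L^d$ sites and $q$ orbitals per site. The $2qV$ Majorana operators satisfy $\{m_a,m_b\}=2\delta_{ab}$, and $a+x$ is the translate of the mode $a$ by $x$. For a real vector $\phi$, the field $m(\phi)=\sum_a\phi_am_a$ has operator norm $\|\phi\|$. A quadratic Hamiltonian $H=\frac i4\sum_{a,b}K_{ab}m_am_b$, with $K$ real and antisymmetric, generates

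$$m_a(t)=\sum_bO_{ab}(t)\,m_b,\qquad O(t)=e^{tK}.$$

All states are even, as parity superselection requires. We write $\mathrm{Cov}_\rho(A,B)=\langle AB\rangle_\rho-\langle A\rangle_\rho\langle B\rangle_\rho$. A state is Gaussian if it obeys Wick's theorem. By $\rho_G$ we denote the Gaussian state with the same matrix $\Gamma_{ab}=\frac i2\langle[m_a,m_b]\rangle$ as $\rho$. The map $\rho\mapsto\rho_G$ commutes with the time evolution.

Fix a finite region $S$, and let $\tilde S$ be the set of its $n_S=2q|S|$ modes. Let $\|\rho-\sigma\|_S$ be the trace-norm distance of the reduced states on $S$. Expanding in the ordered monomials $m_J=\prod_{a\in J}m_a$ gives

$$\|\rho-\sigma\|_S\le\sum_{J\subset\tilde S}|\langle m_J\rangle_\rho-\langle m_J\rangle_\sigma|. \tag{1}$$

We measure non-Gaussianity by

$$D_G(t)=\frac1V\sum_x\|\rho(t)-\rho_G(t)\|_{S+x},\qquad D_{\rm mix}(t)=\frac1V\sum_x\min_\tau\|\rho(t)-\tau\|_{S+x},$$

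where $\tau$ ranges over mixtures of Gaussian states. If $\rho$ and $H$ are translation invariant, the average over $x$ is redundant. Unless stated otherwise, constants $C$ depend only on $d$, $q$ and $|S|$.

***Assumptions.*** The dynamics enters through the inverse participation ratios

$$\mathcal I_a(t)=\sum_bO_{ab}(t)^4,\qquad\mathcal I(t)=\frac1V\sum_a\mathcal I_a(t)=\mathcal I(-t).$$

**Definition 1 (Delocalization and quasi-locality).** A family of systems of increasing volume is *delocalizing* if $\lim_{t\to\infty}\limsup_V\mathcal I(t)=0$. It is *quasi-local* if, for each fixed $t$,

$$\lim_{r\to\infty}\limsup_V\max_a\sum_{b:\,\mathrm{dist}(a,b)>r}O_{ab}(t)^2=0 .$$

Bounded finite-range couplings are quasi-local, as the power series of $e^{tK}$ shows. Since the rows of $O$ are unit vectors, a transport bound of the type used in Ref. [5],

$$\max_{a,b}|O_{ab}(t)|\le C_0\,t^{-\alpha}\qquad(0<t\le t_*), \tag{2}$$

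implies $\mathcal I_a(t)\le C_0^2t^{-2\alpha}$. Any $\alpha>0$ will do for us.

**Definition 2 (Weak clustering).** A family of states is *weakly clustering* if for every $R$ there is a function $\zeta_R(\ell)$, independent of $V$ and vanishing as $\ell\to\infty$, such that

$$|\mathrm{Cov}_\rho(A,B)|\le\zeta_R(\ell)\,\|A\|\,\|B\|$$

whenever $A$ and $B$ are quadratic observables supported in boxes of side at most $R$ at distance at least $\ell$. A box is a product of subintervals of $\{0,\dots,L-1\}$.

This condition involves only two- and four-point functions.

***Main result.*** Our main theorem uses neither definition. It holds for every quadratic Hamiltonian, of any range, and for every state.

**Theorem 1 (Gaussification of arbitrary states).** *Let $t_1,\dots,t_M$ be arbitrary times and put $\bar{\mathcal I}=M^{-2}\sum_{i,j}\mathcal I(t_i-t_j)$. For every state $\rho$ there is a mixture $\tau$ of Gaussian states such that*

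$$\frac1M\sum_jD_{\rm mix}(t_j)\le\frac1{MV}\sum_{j,x}\|\rho(t_j)-\tau(t_j)\|_{S+x}\le C\,\bar{\mathcal I}^{1/5}.$$

We are free to choose the $t_j$ as the times at which $D_{\rm mix}$ is large. The theorem then says that there are few such times.

**Corollary 2 (Bounded lifetime).** *Assume (2) with $\alpha>0$, $\alpha\neq1/2$, and put $\gamma=\min(2\alpha,1)$. For every state, every $\delta>0$ and every time interval of length $t_*$, the times in that interval with $D_{\rm mix}(t)>\delta$ have total length at most $C'\delta^{-5/\gamma}$. The constant $C'$ is independent of $\rho$, $V$, $t_*$ and $\delta$.*

*Proof.* Among these times choose a maximal set $t_1<\dots<t_M$ with gaps at least one. Then $|t_i-t_j|\ge|i-j|$, so $\bar{\mathcal I}=O\big(M^{-1}\sum_{l=1}^Ml^{-2\alpha}\big)=O(M^{-\gamma})$. Theorem 1 gives $\delta=O(M^{-\gamma/5})$. By maximality, the total length is at most $2M$. ∎

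The case $\alpha=1/2$ is covered by lowering $\alpha$. The interval may lie anywhere, so the statement persists beyond the first recurrence.

Each of the three qualifications in this result is necessary.

- *Mixtures.* Under hopping, the equal mixture of the empty and the filled lattice is stationary and not Gaussian.
- *Exceptional times.* On four orbitals there are states that are not Gaussian mixtures [11]. A product of such states, evolved backwards, reappears at any prescribed time.
- *The spatial average.* The modes that occupy one fixed region at widely separated times are almost orthogonal, so each of these groups of modes can be prepared close to such a state.

The mixture disappears under weak clustering.

**Theorem 3 (Gaussification without a clustering rate).** *For a delocalizing, quasi-local family of Hamiltonians and weakly clustering initial states,*

$$\lim_{t\to\infty}\liminf_{V\to\infty}D_G(t)=0 .$$

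Whenever the thermodynamic limit of $D_G(t)$ exists, it therefore tends to zero without any time average. Under stronger clustering we obtain the optimal bound at each position and time.

**Theorem 4 (Optimal rate).** *Suppose that, for some $\beta>d(n_S-1)$ and all operators $A,B$ of norm one with disjoint supports,*

$$|\mathrm{Cov}_\rho(A,B)|\le C_1\,|\mathrm{supp}A|\,|\mathrm{supp}B|\,(1+\mathrm{dist}(A,B))^{-\beta}.$$

*Then for every quadratic Hamiltonian and all $t$,*

$$\|\rho(t)-\rho_G(t)\|_S\le C''\max_{a\in\tilde S}\mathcal I_a(t),$$

*where $C''$ depends only on $C_1,\beta,d,q,|S|$. For $q=2$ there is a product state for which the left side is at least $\max_{a\in\tilde S}\mathcal I_a(t)$, for every spin-independent hopping Hamiltonian and all $t$.*

Under the hypotheses of Ref. [5], this replaces $t^{-4\alpha+d+\nu}$ by $t^{-2\alpha}$. The new bound is stronger, because normalization and the light cone force $\alpha\le d/2$. It also needs neither $\alpha>d/4$ nor finite range. For nearest-neighbor hopping in the thermodynamic limit, the bound $t^{-d/3+\nu}$ of Ref. [5] becomes $(t^{-1}\log t)^d$, and this rate is attained. Theorem 4 is a rigorous form of the estimate proposed in Ref. [7].

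We now prove Theorem 1 from two lemmas. The first builds on Christiansen's estimate for two-body density matrices [12], which combines the Cauchy–Schwarz inequality with an anticommutator of odd operators, a device he traces to Bell. The second adapts correlation rounding [13, 14] to observables at different times, which do not commute. The lemmas and the remaining statements are proven in the appendix.

*Proof of Theorem 1.* Write $z=(j,x)$, and let $\mathrm{avg}_z$ be the average over the $MV$ values of $z$. A *probe at $z$* is an operator $m_{J+x}(t_j)$, with $J\subset\tilde S$ non-empty and of even size, multiplied by a fixed phase that makes it Hermitian. It squares to the identity. Let $\mathbb E_B$ denote the average over a probe $B$ with uniformly random label $(j,x,J)$, and define

$$\chi(\sigma)=V\,\mathbb E_A\mathbb E_B|\mathrm{Cov}_\sigma(A,B)|^2 .$$

**Lemma 5 (Approximate Wick theorem).** *Every state $\sigma$ satisfies*

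$$\mathrm{avg}_z\|\sigma(t_j)-\sigma_G(t_j)\|_{S+x}\le C\,\big[\bar{\mathcal I}\,(1+\chi(\sigma))\big]^{1/4}.$$

In general $\chi$ can be of order $V$. Measuring a small density of probes reduces it to a constant.

**Lemma 6 (Conditioning).** *For every state $\rho$ and $0<\eta\le1$ there is a random state $\sigma$, taking finitely many values, such that*

*(i) $|\mathbb E\langle A\rangle_\sigma-\langle A\rangle_\rho|\le C\eta$ for every product $A$ of at most $\max(n_S,4)$ fields of norm one;*

*(ii) $\mathbb E\,\chi(\sigma)\le C/\eta$.*

Set $\tau=\mathbb E\,\sigma_G$. By (i) and (1), $\rho(t_j)$ and $\mathbb E\,\sigma(t_j)$ differ by at most $C\eta$ on each $S+x$. Lemma 5, part (ii) and Jensen's inequality then give

$$\mathrm{avg}_z\|\rho(t_j)-\tau(t_j)\|_{S+x}\le C\eta+C(\bar{\mathcal I}/\eta)^{1/4}. \tag{3}$$

If $\bar{\mathcal I}\le1$, choose $\eta=\bar{\mathcal I}^{1/5}$. Otherwise the claim is trivial. ∎

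***Physical implications and applications.*** The results are simplest for homogeneous infinite systems. Let $H$ be translation invariant on $\mathbb Z^d$, and let $h(p)$ be the Bloch matrix of $iK$. We call $H$ *dispersive* if $h$ is continuous and, off a closed null set, its distinct eigenvalues are $C^1$ functions $E_n(p)$ whose gradients take each value only on a null set. Every finite-range Hamiltonian without a flat band is dispersive (Appendix E).

**Corollary 7 (Approach to equilibrium).** *Let $H$ be dispersive and let $\omega$ be any translation-invariant state of the infinite lattice.*

*(a) On every finite region, the distance from $\omega(t)$ to the Gaussian mixtures tends to zero as $t\to\infty$. In particular, every translation-invariant stationary state is a mixture of Gaussian states.*

*(b) Suppose $\mathrm{Cov}_\omega(A,B_x)\to0$ as $|x|\to\infty$ for all local quadratic $A,B$, where $B_x$ is the translate of $B$. Then $\|\omega(t)-\omega_G(t)\|_S\to0$ for every finite $S$.*

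*(c) Suppose further that $q=1$ and that $H$ conserves particle number, with $E(p)=E(-p)$. Then $\omega(t)$ converges to the GGE, that is, to the gauge-invariant Gaussian state with the momentum distribution of $\omega$. The same holds for the continuum gas on $\mathbb R^d$ with $E(p)=p^2$.*

The hypothesis of (b) holds in every factor state, and hence in all pure states and all extremal thermal states [15]. The corollary thus covers quenches from homogeneous pure phases of interacting models at any temperature, including gapless and critical ones, without any information on their critical exponents. Part (c) is the convergence theorem of Lanford and Robinson [2] with square integrability replaced by bare clustering. The recent structural theory of equilibration in translation-invariant systems leaves the form of the limit states to be determined model by model [16]. Part (a) determines it for dispersive free fermions.

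***Conclusion and outlook.*** Delocalizing quadratic dynamics drives every fermionic state towards local Gaussian mixtures. Weak clustering selects a single Gaussian state, and fast clustering fixes the optimal rate. The proof of Theorem 1 uses only the orthogonality of the matrices $O(t_j)$. It therefore also applies to driven systems, with $O(t_i)O(t_j)^T$ in place of $O(t_i-t_j)$. We do not know the optimal exponent in Theorem 1, and Theorem 3 provides no rate.

## Appendix

### A. Majorana operators and the approximate Wick theorem

Here we prove Lemma 5. All expectation values refer to $\sigma$. For $z=(j,x)$ and $z'=(j',x')$ define $w,c\ge0$ by

$$w(z,z')^2=\sum_{a,b\in\tilde S}O_{a+x,b+x'}(t_j-t_{j'})^2,\qquad c(z,z')^2=\sum_{A,B}|\mathrm{Cov}_\sigma(A,B)|^2,$$

where $A$ and $B$ run over the probes at $z$ and at $z'$. Write $[\![F]\!]=(M^2V)^{-1}\sum_{z,z'}F(z,z')$. Normalization of the rows of $O$, the Cauchy–Schwarz inequality and the definition of $\chi$ give, respectively,

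$$[\![w^2]\!]\le n_S^2,\qquad[\![w^4]\!]\le n_S^4\,\bar{\mathcal I},\qquad[\![c^2]\!]\le C\chi(\sigma). \tag{4}$$

*The defect in Wick's recursion.* Fix $J=\{a_1<\dots<a_n\}\subset\tilde S$ with $n\ge4$ even. For given $z$ put $u_r=m_{a_r+x}(t_j)$ and

$$U=u_2\cdots u_n,\qquad U_r=(-1)^r\prod_{s\neq1,r}u_s,\qquad Y_z=U-\sum_{r=2}^n\langle U_r\rangle\,u_r .$$

The quantity

$$F_z=\langle u_1Y_z\rangle=\langle u_1\cdots u_n\rangle-\sum_{r=2}^n\langle u_1u_r\rangle\langle U_r\rangle$$

vanishes in Gaussian states. Choose phases $\theta_z$ with $\theta_zF_z=|F_z|$. Expanding $u_1$ in the modes at time zero gives

$$\sum_z|F_z|=\sum_b\langle m_bZ_b\rangle,\qquad Z_b=\sum_z\theta_z\,O_{a_1+x,b}(t_j)\,Y_z .$$

We have $|\langle m_bZ_b\rangle|^2\le\langle Z_b^\dagger Z_b\rangle\le\langle\{Z_b^\dagger,Z_b\}\rangle$. Apply Cauchy–Schwarz to the $2qV$ values of $b$ and use $O(t_j)O(t_{j'})^T=O(t_j-t_{j'})$. This yields

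$$\big(\mathrm{avg}_z|F_z|\big)^2\le2q\,\big[\!\big[\,w\,|\langle\{Y_z^\dagger,Y_{z'}\}\rangle|\,\big]\!\big]. \tag{5}$$

*The anticommutator.* Denote the corresponding operators at $z'$ by $v_s$, $U'$ and $U'_s$. Then $\{u_r,v_s\}=2g_{rs}$, with real numbers $g_{rs}$ satisfying $|g_{rs}|\le w$. Since $U$ and $U'$ have an odd number of factors,

$$\{U^\dagger,v_s\}=2\sum_rg_{rs}U_r^\dagger,\qquad\{u_r,U'\}=2\sum_sg_{rs}U'_s,$$

$$\{U^\dagger,U'\}=\sum_{s=2}^n(-1)^s\,v_2\cdots v_{s-1}\,\{U^\dagger,v_s\}\,v_{s+1}\cdots v_n .$$

Insert the first identity into the last one and move $U_r^\dagger$ to the left. As $U_r$ is even, each commutator $[U_r^\dagger,v_l]$ has norm at most $2nw$. Hence $\{U^\dagger,U'\}$ differs from $2\sum_{r,s}g_{rs}U_r^\dagger U'_s$ by an operator $\mathcal R$ with $\|\mathcal R\|\le4n^4w^2$. Adding the terms that come from the linear parts of $Y_z$ and $Y_{z'}$, we find

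$$\{Y_z^\dagger,Y_{z'}\}=2\sum_{r,s=2}^ng_{rs}\,(U_r-\langle U_r\rangle)^\dagger\,(U'_s-\langle U'_s\rangle)+\mathcal R .$$

Up to phases, $U_r$ and $U_s'$ are probes. Therefore $|\langle\{Y_z^\dagger,Y_{z'}\}\rangle|\le Cw(c+w)$. With (4) and (5),

$$\big(\mathrm{avg}_z|F_z|\big)^2\le C\,[\![w^4]\!]^{1/2}\,[\![(c+w)^2]\!]^{1/2}\le C\big[\bar{\mathcal I}(1+\chi(\sigma))\big]^{1/2}. \tag{6}$$

*Solving the recursion.* Let $e_J(z)=|\langle m_{J+x}(t_j)\rangle_\sigma-\langle m_{J+x}(t_j)\rangle_{\sigma_G}|$. This vanishes if $|J|$ is odd or at most two. Subtracting Wick's recursion for $\sigma_G$ and using $|\langle u_1u_r\rangle|\le1$ gives

$$e_J(z)\le|F_z|+\sum_{r=2}^ne_{J\setminus\{a_1,a_r\}}(z).$$

Induction on $|J|$, together with (6) and (1), proves the lemma. ∎

### B. Conditioning on measurement outcomes

Here we prove Lemma 6.

*Disturbance by one measurement.* Let $B$ be a probe, and let $\Pi_B$ project onto the span of the rows of $O(t_j)$ that define its factors. An even monomial anticommutes with its own factors and commutes with all fields orthogonal to them. Thus

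$$B\,m(\phi)\,B=m(\phi-2\Pi_B\phi).$$

The rows of $O(t_j)$ form an orthonormal basis, and each site lies in $|S|$ translates of $S$. Hence $0\le\mathbb E_B\Pi_B\le|S|/V$.

Let $A=m(\phi_1)\cdots m(\phi_n)$ with unit vectors $\phi_i$ and $n\le\max(n_S,4)$. Expanding the product gives

$$BAB-A=-2\sum_im(\phi_1)\cdots m(\Pi_B\phi_i)\cdots m(\phi_n)+\mathcal R_B,\qquad\|\mathcal R_B\|\le3^n\sum_i\|\Pi_B\phi_i\|^2 .$$

The first sum is linear in $\Pi_B$, so we can average it over $B$ before taking norms. Replacing the factors of $A$ one at a time also gives $\|[A,B]\|=\|BAB-A\|\le2\sum_i\|\Pi_B\phi_i\|$. With $\mathcal E(A)=\mathbb E_B(A+BAB)/2$, we conclude that

$$\|\mathcal E(A)-A\|\le C/V,\qquad\mathbb E_B\|[A,B]\|^2\le C/V. \tag{7}$$

*The ensemble.* Set $\sigma_0=\rho$. To obtain $\sigma_{k+1}$ from $\sigma_k$, draw an independent random probe $B$, measure it with the projectors $P_s=(1+sB)/2$, $s=\pm1$, and condition on the outcome. All resulting states are even. Put $N=\lceil\eta V\rceil$, and let $\sigma=\sigma_k$ with $k$ uniform in $\{0,\dots,N-1\}$.

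We have $\mathbb E\langle A\rangle_{\sigma_k}=\langle\mathcal E^k(A)\rangle_\rho$. Since $\mathcal E$ contracts the operator norm, (7) gives $\|\mathcal E^k(A)-A\|\le Ck/V\le C\eta$. This proves (i).

*Decay of covariances.* Now let $A$ be a probe and put $y_k=\langle A\rangle_{\sigma_k}\in[-1,1]$. Then

$$\mathbb E\,y_{k+1}^2-\mathbb E\,y_k^2=\mathbb E(y_{k+1}-y_k)^2+2\,\mathbb E\big[y_k\langle\mathcal E(A)-A\rangle_{\sigma_k}\big].$$

Summing over $k$ and using (7),

$$\frac1N\sum_{k<N}\mathbb E(y_{k+1}-y_k)^2\le\frac1N+\frac CV. \tag{8}$$

Fix $\sigma_k$ and $B$, and let $\mathbb E_s$ average over the outcome. We have $\sum_sP_sAP_s=(A+BAB)/2$ and $\sum_ssP_sAP_s=\{A,B\}/2$. With expectation values taken in $\sigma_k$, this gives

$$\mathbb E_s\big[(s-\langle B\rangle)(y_{k+1}-y_k)\big]=\tfrac12\langle\{A,B\}\rangle-\tfrac12\langle B\rangle\langle A+BAB\rangle .$$

The right side differs from $\mathrm{Cov}_{\sigma_k}(A,B)$ by at most $\|[A,B]\|$. The variance of $s$ is at most one, so Cauchy–Schwarz gives

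$$|\mathrm{Cov}_{\sigma_k}(A,B)|^2\le2\,\mathbb E_s(y_{k+1}-y_k)^2+2\|[A,B]\|^2 .$$

Average over $B$, $\sigma_k$, $k$ and $A$, and use (7) and (8). The result is $\mathbb E\chi(\sigma)\le2V/N+C\le C/\eta$, which is (ii). ∎

### C. Details of the proof of Theorem 3

Suppose that $\liminf_VD_G(t)>\delta>0$ on a set $\mathcal T$ of positive times that is unbounded. Fix $M$ and set $\eta=M^{-1/3}$. We will choose times $t_1<\dots<t_M$ in $\mathcal T$ and powers of two $1=R_0<R_1<\dots<R_M$, all independent of $V$.

Let $\sigma$ be the random state of Lemma 6 for these times, and put $\Delta=\Gamma^\sigma-\Gamma^\rho$. Then $\|\Delta\|\le2$, so $\|\Delta\|_{\rm HS}^2\le8qV$. Moments of Gaussian states are polynomials in the bounded entries of $\Gamma$. Thus (1) and (3) give

$$\frac1M\sum_jD_G(t_j)\le C\eta+C(\bar{\mathcal I}/\eta)^{1/4}+C\sum_{a,b\in\tilde S}\mathbb E\,\mathrm{avg}_z|\phi^T\Delta\psi|, \tag{9}$$

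where $\phi$ and $\psi$ are the rows $a+x$ and $b+x$ of $O(t_j)$.

Cut $\{0,\dots,L-1\}^d$ into boxes at the multiples of $R_j$. Let $\mathcal P_j$ erase all entries of a matrix that connect different boxes. The $\mathcal P_j$ are nested orthogonal projections for the Hilbert–Schmidt product, and they contract the operator norm. At time $t_j$ we split

$$\Delta=\mathcal P_{j-1}\Delta+(\mathcal P_j-\mathcal P_{j-1})\Delta+(1-\mathcal P_j)\Delta .$$

*Short distances.* For a box $X$ of level $j-1$, let $\phi_X,\psi_X$ be the restrictions of $\phi,\psi$ to $X$. Put

$$Q_X=\tfrac i2[m(\phi_X),m(\psi_X)],\qquad\lambda_X=\|\phi_X\|\,\|\psi_X\|,\qquad Q=\sum_XQ_X .$$

Then $\|Q_X\|\le\lambda_X$, $\sum_X\lambda_X\le1$, and $\phi^T(\mathcal P_{j-1}\Delta)\psi=\langle Q\rangle_\sigma-\langle Q\rangle_\rho$. The operator $(Q-\langle Q\rangle_\rho)^2$ is a combination of products of at most four unit fields, with coefficients of total modulus at most four. By Lemma 6(i),

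$$\mathbb E|\phi^T(\mathcal P_{j-1}\Delta)\psi|^2\le\mathbb E\big\langle(Q-\langle Q\rangle_\rho)^2\big\rangle_\sigma\le\mathrm{Cov}_\rho(Q,Q)+C\eta. \tag{10}$$

The constant does not depend on $R_{j-1}$.

Pairs of boxes at distance at least $\ell$ contribute at most $\zeta_{R_{j-1}}(\ell)$ to $\mathrm{Cov}_\rho(Q,Q)$. The boxes $X'$ closer than $\ell$ to a given box contain at most $\nu=2q(3R_{j-1}+2\ell)^d$ modes. By Hölder's inequality, their weights $\lambda_{X'}$ sum to at most $\nu^{1/2}\|\phi\|_4\|\psi\|_4$. Averaging over $x$ gives

$$\frac1V\sum_x\mathrm{Cov}_\rho(Q,Q)\le\zeta_{R_{j-1}}(\ell)+\big(\nu\,\mathcal I(t_j)\big)^{1/2}. \tag{11}$$

*Intermediate distances.* Conjugation by $O(t_j)$ preserves the Hilbert–Schmidt norm, and the projections $\mathcal P_j-\mathcal P_{j-1}$ are mutually orthogonal. Hence

$$\mathrm{avg}_z\big|\phi^T\big((\mathcal P_j-\mathcal P_{j-1})\Delta\big)\psi\big|^2\le\frac{\|\Delta\|_{\rm HS}^2}{MV}\le\frac{8q}M. \tag{12}$$

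*Long distances.* Let $\phi_{\rm out},\psi_{\rm out}$ be the parts of $\phi,\psi$ outside the level-$j$ box containing $x$. The matrix $(1-\mathcal P_j)\Delta$ vanishes within that box and has norm at most four. Therefore

$$\big|\phi^T\big((1-\mathcal P_j)\Delta\big)\psi\big|\le4\big(\|\phi_{\rm out}\|+\|\psi_{\rm out}\|\big). \tag{13}$$

For $L\ge R_j$, the fraction of sites within distance $r$ of a box boundary is at most $Cr/R_j$. At fixed $t_j$, quasi-locality then makes the $x$-average of (13) arbitrarily small for all large $V$, once $R_j$ is large enough.

*Choice of scales.* Given $R_{j-1}$ and the earlier times, proceed as follows.

1. Choose $\ell$ with $\zeta_{R_{j-1}}(\ell)\le1/M$.
2. Using delocalization, choose $t_j\in\mathcal T$ so large that, for all large $V$, the right side of (11) is at most $2/M$ and $\mathcal I(t_j-t_i)\le1/M$ for all $i<j$.
3. Choose $R_j$ so that the $x$-average of (13) is at most $1/M$ for all large $V$.

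Now $\bar{\mathcal I}\le C/M$, and (9)–(13) give, for all large $V$,

$$\delta<\frac1M\sum_jD_G(t_j)\le C\big(\eta^{1/2}+(M\eta)^{-1/4}+M^{-1/2}\big)\le CM^{-1/6}.$$

This is a contradiction for large $M$. ∎

### D. Clustering of correlations and the optimal rate

Here we prove Theorem 4, using truncated correlations as in Refs. [2, 7].

*Upper bound.* The multilinear cumulants $\kappa_n$ are defined recursively by

$$\langle m(\phi_1)\cdots m(\phi_n)\rangle_\rho=\sum_P\mathrm{sign}(P)\prod_{p\in P}\kappa_{|p|}\big((\phi_i)_{i\in p}\big). \tag{14}$$

The sum runs over partitions into blocks of even size, each kept in increasing order. Each $\kappa_n$ is a universal polynomial in the moments of subsequences of its arguments.

Take modes $b_1,\dots,b_n$, with $n\le n_S$, whose sites have diameter $r>0$. Removing the longest edge of a minimal spanning tree splits these sites into two sets $X,Y$ at distance at least $r/(n-1)$. Every monomial in these modes is, up to a sign, a monomial on $X$ times a monomial on $Y$. By hypothesis, its expectation differs by $O((1+r)^{-\beta})$ from that in the product of the restrictions of $\rho$ to $X$ and $Y$.

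In this product state all cumulants involving both sets vanish. Indeed, setting them to zero solves (14), and the solution is unique. It follows that $|\kappa_n(b_1,\dots,b_n)|=O((1+r)^{-\beta})$.

With one entry fixed, there are $O((1+r)^{d(n-1)})$ tuples of diameter at most $r$. Since $\beta>d(n-1)$, the sum of $|\kappa_n|$ over all entries but one is bounded by a constant $k_n$ independent of $V$. For unit vectors and $n\ge4$, the inequality of arithmetic and geometric means gives

$$|\kappa_n(\phi_1,\dots,\phi_n)|\le\sum_{b_1,\dots,b_n}|\kappa_n(b_1,\dots,b_n)|\,\frac1n\sum_i|\phi_{i,b_i}|^n\le k_n\max_i\|\phi_i\|_4^4 .$$

Now let the $\phi_i$ be rows of $O(t)$ with indices in $\tilde S$. The pair partitions in (14) sum to the expectation in $\rho_G$. Every other term contains a cumulant of order at least four, and its remaining factors are bounded. Together with (1), this proves the upper bound.

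*Lower bound.* Let $f_{x,s}(t)=\sum_yW_{xy}(t)f_{y,s}$ be the evolved annihilation operators for $s=\uparrow,\downarrow$. Put $Z_{y,s}=2f_{y,s}^\dagger f_{y,s}-1$ and

$$\rho=\prod_y\tfrac14\big(1+Z_{y,\uparrow}Z_{y,\downarrow}\big).$$

Here $\Gamma=0$, so $\rho_G$ is maximally mixed. Because $\rho$ is diagonal in the occupation basis,

$$\langle Z_{x,\uparrow}(t)Z_{x,\downarrow}(t)\rangle_\rho=\sum_{y,y'}|W_{xy}|^2|W_{xy'}|^2\langle Z_{y,\uparrow}Z_{y',\downarrow}\rangle_\rho=\sum_y|W_{xy}(t)|^4 .$$

The same expectation vanishes in $\rho_G$. Up to signs, the nonzero entries of a row of $O$ at site $x$ are the real and imaginary parts of the $W_{xy}$. Hence $\mathcal I_a\le\sum_y|W_{xy}|^4\le2\mathcal I_a$ for every mode $a$ at $x$, which proves the lower bound. ∎

For unit nearest-neighbor hopping on $\mathbb Z^d$, we have $|W_{xy}(t)|=\prod_i|J_{x_i-y_i}(2t)|$. The addition formula $\sum_nJ_n(2t)^2e^{in\theta}=J_0(4t\sin(\theta/2))$ and Parseval's identity give the known asymptotics [17]

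$$\sum_nJ_n(2t)^4=\frac2\pi\int_0^{4t}\frac{J_0(u)^2\,du}{\sqrt{16t^2-u^2}}=\frac{\log t}{2\pi^2t}+O(t^{-1}),$$

where we used $J_0(u)^2=(1+\sin2u)/(\pi u)+O(u^{-2})$. Thus $\mathcal I_a(t)$ is of exact order $(t^{-1}\log t)^d$.

### E. Transport and the thermodynamic limit

**Lemma 8.** *A translation-invariant finite-range Hamiltonian is dispersive unless it has a flat band, that is, a number that is an eigenvalue of $h(p)$ for all $p$. For every dispersive Hamiltonian, the inverse participation ratio per site $\mathcal I(t)$ of the infinite lattice tends to zero.*

*Proof.* For finite range, $h$ is a trigonometric polynomial. The number of its distinct eigenvalues is maximal off the zero set of a nonzero trigonometric polynomial, and there the eigenvalues are analytic. If $\nabla E_n=v$ on a set of positive measure, then $E_n(p)=v\cdot p+c$ on some ball. The analytic function $\det(h(p)-v\cdot p-c)$ then vanishes on all of $\mathbb R^d$. Since $h$ is bounded, $v=0$ and $c$ is a flat band.

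For the second claim, Parseval's identity with normalized measures gives

$$\mathcal I(t)=\sum_{s,s'=1}^{2q}\int dk\,\Big|\int dp\,\big(e^{-ith(p)}\big)_{ss'}\big(e^{-ith(k-p)}\big)_{ss'}\Big|^2 .$$

The inner integral is a finite sum of integrals with bounded, time-independent amplitudes and phases $t\,[E_n(p)+E_{n'}(k-p)]$. By Fubini's theorem, for almost every $k$ the gradient $\nabla E_n(p)-\nabla E_{n'}(k-p)$ is nonzero for almost every $p$. The function in brackets then has an absolutely continuous distribution. The Riemann–Lebesgue lemma and dominated convergence complete the proof. ∎

*Proof of Corollary 7.* Restrict $\omega$ to $\{0,\dots,L-1\}^d$, and define the periodic Hamiltonian by evaluating $h$ at the discrete momenta. At fixed $t$, the entries of $O(t)$ are Riemann sums that converge to their infinite-volume values. All rows have norm one, so each row, centered at its own site, converges in $\ell^2$. This has three consequences:

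- The family is quasi-local.
- $\mathcal I(t)$ converges to its infinite-volume value, so the family is delocalizing by Lemma 8.
- For all but a vanishing fraction of positions $x$, the reduced states on $S+x$ approach those of $\omega(t)$ and $\omega_G(t)$. Hence $D_{\rm mix}(t)$ and $D_G(t)$ converge to the corresponding distances for $\omega(t)$ on $S$.

(a) Suppose the distance exceeds $\delta$ at arbitrarily late times. Pick $M$ of these times with $\mathcal I(t_i-t_j)\le1/M$ for $i\ne j$. Letting $V\to\infty$ in Theorem 1 gives $\delta\le CM^{-1/5}$, which fails for large $M$.

A stationary $\omega$ therefore agrees on each finite region with a Gaussian mixture. The Gaussian states form a weak-$*$ compact set, and so do the barycenters of probability measures on them. Hence $\omega$ is such a barycenter.

(b) The quadratic observables in a box form a finite-dimensional space. Translation invariance and the hypothesis thus imply Definition 2, and Theorem 3 applies.

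(c) The moments $\langle f_x^\dagger f_y\rangle$ are conserved. The pairing moments equal $\int dp\,G(p)\,e^{ip\cdot(x-y)-2itE(p)}$, where $G$ is bounded because $\|\Gamma\|\le1$. Since $\nabla E\neq0$ almost everywhere, they vanish as $t\to\infty$ by the Riemann–Lebesgue lemma. So $\omega_G(t)$ converges to the GGE, and by (b) so does $\omega(t)$.

In the continuum, the wave functions with momenta in $[-\Lambda,\Lambda]^d$ form an invariant subspace. It has an orthonormal basis consisting of the translates of one function over $(\pi/\Lambda)\mathbb Z^d$. In this basis, $E(p)=p^2$ defines a dispersive lattice Hamiltonian, and the restricted state is translation invariant and clustering. The lattice result therefore applies for every $\Lambda$. These subspaces have a dense union in $L^2(\mathbb R^d)$, and fermionic fields are norm continuous in their wave functions. The convergence thus extends to all observables. ∎

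## References

[1] M. Rigol, V. Dunjko, V. Yurovsky, and M. Olshanii, Phys. Rev. Lett. **98**, 050405 (2007).

[2] O. E. Lanford III and D. W. Robinson, Commun. Math. Phys. **24**, 193 (1972).

[3] R. Haag, R. V. Kadison, and D. Kastler, Commun. Math. Phys. **33**, 1 (1973).

[4] M. Cramer and J. Eisert, New J. Phys. **12**, 055020 (2010).

[5] M. Gluza, C. Krumnow, M. Friesdorf, C. Gogolin, and J. Eisert, Phys. Rev. Lett. **117**, 190602 (2016), arXiv:1601.00671.

[6] M. Gluza, J. Eisert, and T. Farrelly, SciPost Phys. **7**, 038 (2019).

[7] C. Murthy and M. Srednicki, Phys. Rev. E **100**, 012146 (2019).

[8] T. Ishii and T. Mori, arXiv:1810.00625.

[9] N. Shiraishi, arXiv:2612.33816.

[10] C. Krumnow, Z. Zimborás, and J. Eisert, J. Math. Phys. **58**, 122204 (2017).

[11] F. de Melo, P. Ćwikliński, and B. M. Terhal, New J. Phys. **15**, 013015 (2013).

[12] M. R. Christiansen, *Hilbert–Schmidt estimates for fermionic 2-body operators*, arXiv:2305.00834.

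[13] P. Raghavendra and N. Tan, in *Proceedings of SODA 2012*, p. 373.

[14] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).

[15] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer), Secs. 2.6 and 5.3.

[16] V. Jakšić, C.-A. Pillet, and A. Szczepanek, arXiv:2610.21475.

[17] P. A. Martin, J. Phys. A **41**, 015207 (2008).
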